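\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{mdframed}
\usepackage[colorlinks]{hyperref}

\newcommand{\congest}{$\mathsf{CONGEST}$}
\newcommand{\local}{$\mathsf{LOCAL}$}
\newcommand{\Flood}{\mathsf{Flood}}
\newcommand{\Bcast}{\mathsf{Broadcast}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\cP}{\mathcal{P}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}

\title{Broadcast against Adversarial Edges by Intersecting Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit broadcast in a \congest\ network of unknown topology, in which an all-powerful adversary controls a few edges. Hitron and Parter [DISC'21] showed that in a $3$ edge-connected graph of unknown diameter $D$, one adversarial edge can be tolerated deterministically in $\widetilde{O}(D^2)$ rounds. Their proof uses a derandomized covering family of subgraphs and a delicate analysis of pipelining over it. We give a short proof that needs neither. Each node stores one set, the edges common to all the routes along which it has heard from the source, and accepts when this set becomes empty.
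\begin{itemize}
\item Against one adversarial edge, a $b$-bit message is broadcast in $O(bD^2)$ rounds, and all nodes obtain the same constant-factor estimate of $D$. The analysis consists of two short inductions and a distance bound.
\item Against $t$ adversarial edges in a $(2t+1)$ edge-connected graph, the same idea gives $b\cdot O(D)^{t+2}$ rounds. The earlier bound was $(tD\log n)^{O(t)}$.
\end{itemize}
\end{abstract}

\section{Introduction}

Communicating reliably through components that may lie is one of the oldest problems of distributed computing, going back to Pease, Shostak and Lamport~\cite{PSL80}. For general graphs, its feasibility has long been understood. Tolerating $t$ adversarial nodes requires node-connectivity $2t+1$, as shown by Dolev~\cite{Dolev82}, and Pelc~\cite{Pelc92} proved the corresponding statement for edges. The classical protocols for unknown topologies forward a message together with every route it has traveled, which may take an exponential amount of communication. Hitron and Parter~\cite{HP21} gave the first algorithms that are fast under the bandwidth limit of the \congest\ model~\cite{Peleg00}. We work in their setting.

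\begin{mdframed}
\textbf{The adversarial \congest\ model.} The nodes of an $n$-node graph $G=(V,E)$ of diameter $D$ communicate in synchronous rounds, with $O(\log n)$ bits per round in each direction of each edge. Edges have distinct $O(\log n)$-bit identifiers. A node knows the identifiers of its own edges, a polynomial estimate of $n$, and a number $t$. It has no other information about $G$ or $D$.

A fixed, unknown set $F$ of at most $t$ edges is \emph{adversarial}, and the other edges are \emph{reliable}. An adversary with unlimited computing power, who sees the graph and the whole execution, chooses what is delivered, if anything, over the edges of $F$.
\end{mdframed}

\begin{mdframed}
\textbf{The broadcast task.} The graph is $(2t+1)$ edge-connected, and a source $s$ holds a message $m_0$ of a known length $b=O(\log n)$. Every node must output $m_0$.
\end{mdframed}

The main theorem of~\cite{HP21} is that for $t=1$ the task can be solved deterministically in $\widetilde{O}(D^2)$ rounds, with every node also learning $D$ up to a constant factor. (The notation $\widetilde{O}$ suppresses factors polylogarithmic in $n$.) This is faster than routing over three edge-disjoint paths, since one of these may have to be of length $\Omega(D^3)$~\cite{HP21b}.

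The proof in~\cite{HP21} has four parts. It takes from Karthik and Parter~\cite{KP21} a \emph{covering family} of $\widetilde{O}(D^2)$ subgraphs, built from hash functions, in which each edge is missing from only $\widetilde{O}(D)$ members. It floods the message in all these subgraphs at once, and bounds the queueing delays by a charging argument. It then filters out false messages in a separate acceptance phase. Finally, it searches for $D$ by doubling. Covering families have since been simplified and improved~\cite{BCCCS26,BCCS26}, and resilient computation has been extended to general algorithms~\cite{HP21b} and to mobile adversaries~\cite{FP23}. We are not aware, however, of a different proof of the $\widetilde{O}(D^2)$ bound. This leaves the following question.

\begin{question}
Can an adversarial edge be tolerated in $\widetilde{O}(D^2)$ rounds by a plain flood, with no covering family and no scheduling?
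\end{question}

\paragraph{The approach in brief.}
Suppose that each node adds to a message the edge over which it arrived. Every route reported for a forged message then contains the adversarial edge. For a genuine message, no edge lies on all the reported routes, because the graph stays connected when the adversarial edge and any one further edge are removed. So a node only has to decide whether the routes it hears have a common edge.

For this purpose it need not store or forward the routes. \emph{It is enough to store and forward their intersection.} The intersection is no larger than any single route, and false reports can only make it smaller. Hence $O(D)$ steps suffice, each sending one set of $O(D)$ edges.

\paragraph{Earlier ideas that we use.}
Recording routes at the receiving end is due to Dolev~\cite{Dolev82}. Accepting when the recorded routes have no small cut is the rule of Maurer, Tixeuil and D\'efago~\cite{MTD14}, and a rule of this kind is used in~\cite{HP21} for multiple adversarial edges. Our update rule is the edge version of the classical data-flow equation for dominators~\cite{Allen70}. From~\cite{HP21} we keep the tree argument behind Observation~\ref{obs:dist}, and the idea of doubling a guess while uninformed nodes raise an alarm. For $t>1$ we use representative families~\cite{Bol65,Monien85}, which have been applied to fault-free subgraph detection in \congest\ (see Korhonen and Rybicki~\cite{KR17}), and the stopping rule of Bonomi, Farina and Tixeuil~\cite{BFT19}. Our contribution is to notice that the routes can be compressed in this way at every hop, even in the presence of an adversary, and that this alone gives the bounds of~\cite{HP21} for general graphs.

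\subsection*{Our Results}

We first reprove the main theorem of~\cite{HP21}.

\begin{mdframed}
\begin{theorem}[One adversarial edge]\label{thm:one}
There is a deterministic algorithm that, in every $3$ edge-connected graph of diameter $D$, broadcasts a $b$-bit message against one adversarial edge in $O(bD^2)=\widetilde{O}(D^2)$ rounds. The nodes need no bound on $D$, and they all output the same estimate $k$, with $D/2\le k<18D$.
\end{theorem}
\end{mdframed}

As usual, all nodes start in the same round. Hitron and Parter also discuss how to drop this assumption. We drop it at an additive cost of $O(D^2\log^2 n)$ rounds, so the bound $\widetilde{O}(D^2)$ holds in that setting too.

\paragraph{Several adversarial edges.}
For general $t$, the bounds in~\cite{HP21} are $(tD\log n)^{O(t)}$ rounds in \congest\ and $O(tD\log n)$ rounds in the \local\ model, where messages are unbounded. Replacing the single set by a small family of sets improves both.

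\begin{mdframed}
\begin{theorem}[$t$ adversarial edges]\label{thm:many}
There is a deterministic algorithm that, in every $(2t+1)$ edge-connected graph of unknown diameter $D$, broadcasts a $b$-bit message against $t$ adversarial edges in $b\cdot O(D)^{t+2}$ rounds. In the \local\ model it takes $O(tD)$ rounds.
\end{theorem}
\end{mdframed}

The randomized algorithm of~\cite{HP21} for expanders is a separate result, which we do not address.

\paragraph{Road map.}
Theorem~\ref{thm:one} is proved in Section~\ref{sec:one}, using only Observation~\ref{obs:dist} below. Section~\ref{sec:many} proves Theorem~\ref{thm:many}, and Appendix~\ref{app:wake} handles non-simultaneous wake-up.

\paragraph{Preliminaries.}
We identify an edge with its identifier, and write $U\supseteq E$ for the set of all possible identifiers. For $X\subseteq V$, let $\dist_G(X,v)$ be the distance from $v$ to the nearest node of $X$, with $\dist_G(\emptyset,v)=\infty$.

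\begin{observation}\label{obs:dist}
Let $X\neq\emptyset$, and suppose that every node outside $X$ is within distance $d$ of $s$ in $G$. If $G\setminus E'$ is connected, then $\dist_{G\setminus E'}(X,v)\le(|E'|+1)(2d+1)$ for every node $v$.
\end{observation}
\begin{proof}
The first $d$ levels of a BFS tree of $G$ rooted at $s$, together with the root, cover $V\setminus X$. Deleting $E'$ breaks this truncated tree into at most $|E'|+1$ pieces, each of diameter at most $2d$. A shortest path from $X$ to $v$ in $G\setminus E'$ has at most $2d+1$ nodes in each piece, or else it could be shortened. All its nodes but the first are outside $X$, and so lie in the pieces.
\end{proof}

\section{Broadcast against One Adversarial Edge}\label{sec:one}

Let $G$ be $3$ edge-connected, and let $e^*$ be the adversarial edge. (If there is none, let $e^*$ be any edge.) Section~\ref{sec:known} gives a flooding procedure that solves the problem when a bound on $D$ is known. Section~\ref{sec:unknown} uses the same procedure to find such a bound.

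\subsection{Broadcast with a Given Bound on the Diameter}\label{sec:known}

The procedure tests whether a set $X\subseteq V$ of \emph{initiators} is nonempty. Each node knows the parameter $k$, and knows whether it belongs to $X$.

\begin{mdframed}
\textbf{Procedure $\Flood(X,k)$.} Each node $v$ holds a set $S(v)$, initially $\emptyset$ if $v\in X$ and $U$ otherwise. There are $k$ \emph{steps} of $k$ rounds each. In every step:
\begin{enumerate}[noitemsep]
\item Each node $w$ with $|S(w)|<k$ sends $S(w)$ to all its neighbors, one identifier per round, followed by an end marker. The other nodes are silent.
\item At the end of the step, for each set $T$ that it received over an edge $g$, node $v$ updates
\begin{equation}\label{eq:rule}
S(v)\;\leftarrow\;S(v)\cap\bigl(T\cup\{g\}\bigr).
\end{equation}
\end{enumerate}
Malformed transmissions are ignored. After the last step, $v$ \emph{accepts} if $S(v)=\emptyset$.
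\end{mdframed}

\paragraph{Correctness.}
The first claim says that the adversary cannot remove its own edge from a set. The second says that it cannot stop a set from shrinking.

\begin{claim}\label{clm:sound}
If $v$ accepts in $\Flood(X,k)$, then $\dist_G(X,v)\le k$. In particular, no node accepts when $X=\emptyset$.
\end{claim}
\begin{proof}
We show by induction on $r$ that if $\dist_G(X,v)>r$, then $e^*\in S(v)$ after $r$ steps. For $r=0$ we have $S(v)=U$. For $r\ge1$, the node $v$ and all its neighbors are at distance more than $r-1$ from $X$, so their sets contain $e^*$ when step $r$ begins. Suppose that $v$ receives $T$ over an edge $g$ in this step. If $g$ is reliable then $e^*\in T$, and otherwise $g=e^*$. In both cases, rule~\eqref{eq:rule} keeps $e^*$ in $S(v)$.
\end{proof}

\begin{claim}\label{clm:complete}
Let $X\ne\emptyset$, and suppose that every node outside $X$ is within distance $d\ge1$ of $s$. If $k\ge 9d$, then all nodes accept in $\Flood(X,k)$.
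\end{claim}
\begin{proof}
Fix a node $v$ and an edge $f$. The graph $G\setminus\{e^*,f\}$ is connected. By Observation~\ref{obs:dist}, it contains a path $v_0,\dots,v_\ell=v$ with $v_0\in X$ and $\ell\le3(2d+1)\le k$. Let $g_1,\dots,g_\ell$ be the edges of this path. We show by induction on $i$ that
\[
S(v_i)\subseteq\{g_1,\dots,g_i\}\qquad\text{after $i$ steps.}
\]
For $i=0$ we have $S(v_0)=\emptyset$. If the inclusion holds for some $i<\ell$, then $|S(v_i)|<k$. So $v_i$ sends its set in step $i+1$, the set arrives intact over the reliable edge $g_{i+1}$, and rule~\eqref{eq:rule} gives the inclusion for $i+1$.

Sets never grow, so the final set $S(v)$ is contained in $E\setminus\{f\}$. This holds for every edge $f$, and hence $S(v)=\emptyset$.
\end{proof}

Suppose now that the nodes know a number $d\ge 1$ such that all of them are within distance $d$ of $s$. To broadcast one bit they run $\Flood(X,9d)$, where $X=\{s\}$ if the bit is $1$ and $X=\emptyset$ if it is $0$. By the two claims, all nodes accept in the first case and none accepts in the second. This takes $81d^2$ rounds.

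\subsection{Broadcast with an Unknown Diameter}\label{sec:unknown}

The nodes guess $d$ by doubling. Those that a guess fails to reach become the initiators of a second flood, which tells everyone to guess again.

\begin{mdframed}
\textbf{Algorithm $\Bcast$.}
\begin{enumerate}[noitemsep]
\item For $k=1,2,4,\dots$: run $\Flood(\{s\},k)$, and let $N_k$ be the set of nodes that did not accept. Then run $\Flood(N_k,9k)$. A node that does not accept in this second call leaves the loop, and outputs $k$ as its estimate of $D$.
\item Broadcast the bits of $m_0$ one by one as in Section~\ref{sec:known}, with $d=k$.
\end{enumerate}
\end{mdframed}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Consider an iteration $k$ that all nodes enter. Claim~\ref{clm:sound}, applied to the first call, shows that every node outside $N_k$ is within distance $k$ of $s$. If $N_k\ne\emptyset$, then all nodes accept in the second call, by Claim~\ref{clm:complete} with $d=k$. If $N_k=\emptyset$, then none does, by Claim~\ref{clm:sound}. So all nodes leave the loop together, in the first iteration with $N_k=\emptyset$.

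For this value of $k$, all nodes are within distance $k$ of $s$. Therefore $D\le2k$, and line~2 delivers $m_0$ correctly. On the other hand, Claim~\ref{clm:complete} with $X=\{s\}$ and $d=D$ gives $N_k=\emptyset$ as soon as $k\ge9D$, so the final value satisfies $k<18D$. Iteration $k$ takes $82k^2$ rounds. Thus line~1 takes $O(D^2)$ rounds in total, and line~2 takes $O(bD^2)$.
\end{proof}

\noindent\textbf{Remark.}
The other nodes need not know the identity of $s$. If there is no source at all, then $N_k=V$ in every iteration, so the adversary cannot cause any node to produce an output.

\section{Broadcast against Several Adversarial Edges}\label{sec:many}

In this section we prove Theorem~\ref{thm:many}. A \emph{blocker} of a family of sets is a set of at most $t$ identifiers that meets every member of the family. For $t=1$, the set $S(v)$ of Section~\ref{sec:one} lists the edges that block the routes heard by $v$. For general $t$, a node keeps just enough routes to preserve the blockers. The number it needs is bounded by the following classical inequality.

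\begin{fact}[Bollob\'as~\cite{Bol65}]\label{fc:bol}
Let $A_1,\dots,A_m$ be sets of size at most $r$, and let $B_1,\dots,B_m$ be sets of size at most $t$. If $A_i\cap B_j=\emptyset$ holds exactly when $i=j$, then $m\le\binom{r+t}{t}$.
\end{fact}

\paragraph{The algorithm.}
We run $2b$ interleaved copies of one procedure, a copy for each statement ``bit $j$ of $m_0$ equals $\beta$''. A copy is \emph{true} or \emph{false} according to its statement. In each copy, node $v$ holds a family $\cP(v)$ of subsets of $U$. Initially $\cP(s)=\{\emptyset\}$ in the true copies, and all other families have no members. In step $r=1,2,\dots$:
\begin{enumerate}[noitemsep]
\item Each node $w$ sends $\cP(w)$ to all its neighbors.
\item For each set $T$ with $|T|<r$ that it received over an edge $g$, node $v$ adds $T\cup\{g\}$ to $\cP(v)$.
\item As long as some member of $\cP(v)$ can be deleted without creating a new blocker, $v$ deletes one such member.
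\end{enumerate}
Once $\cP(v)$ has no blocker, $v$ \emph{accepts} the statement and sets $\cP(v)=\{\emptyset\}$. It sends this family in the next step, and then stops the copy. A node outputs the message and halts when it has stopped a copy for every position $j$.

\paragraph{Correctness.}
Let $L=(2t+1)(2D+1)$.

\begin{claim}
No node accepts in a false copy.
\end{claim}
\begin{proof}
By induction on the steps, every member of every family meets $F$. Indeed, the families start with no members, and when $T\cup\{g\}$ is added, either $g\in F$, or $g$ is reliable and $T$ is a member of a neighbor's family. So $F$ is always a blocker.
\end{proof}

\begin{claim}
In a true copy, all nodes accept within $L$ steps.
\end{claim}
\begin{proof}
Note that after step $r$ all members have size at most $r$, and that a family never gains a blocker. Fix a node $v$ and a set $B$ of at most $t$ identifiers. By Observation~\ref{obs:dist}, the connected graph $G\setminus(F\cup B)$ contains a path $s=v_0,\dots,v_\ell=v$ with $\ell\le L$. We show by induction on $i$ that $B$ does not block $\cP(v_i)$ after step $i$.

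This is clear for $i=0$. If it holds for some $i<\ell$, then $\cP(v_i)$ has a member $T$ disjoint from $B$. The node $v_i$ sends $T$ in step $i+1$, unless it has stopped, in which case it sent $T=\emptyset$ earlier. The edge $g$ from $v_i$ to $v_{i+1}$ is reliable and is not in $B$. So by step $i+1$, the node $v_{i+1}$ has either accepted or added the set $T\cup\{g\}$, which is disjoint from $B$. This completes the induction. Since $B$ was arbitrary, $\cP(v)$ has no blocker after step $L$.
\end{proof}

\paragraph{Round complexity.}
By the two claims, all nodes output $m_0$ and halt within $L+1=O(tD)$ steps. In the \local\ model, a step of all copies takes one round.

For \congest, note that after the deletions, each member $A$ of $\cP(v)$ has a set of at most $t$ identifiers that misses $A$ and meets all the other members. By Fact~\ref{fc:bol}, the family sent in step $r$ has at most $\binom{r+t}{t}$ members, each of size less than $r$. We therefore allot $r\binom{r+t}{t}$ rounds to step $r$ of each copy. Using $\binom{x}{t}\le(ex/t)^t$, the total is at most
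\[
2b\,(L+1)^2\binom{L+1+t}{t}\;=\;b\cdot O(tD)^2\cdot O(D)^t\;=\;b\cdot O(D)^{t+2}.
\]
This proves Theorem~\ref{thm:many}.

\appendix

\section{Removing the Simultaneous Wake-Up from Section~\ref{sec:one}}\label{app:wake}

Suppose that $s$ starts in a round that we number $0$, and that every other node sleeps until it first receives a message. The nodes share no round counter, and the adversary may be active before round $0$. We show that the nodes can agree on a common round, numbered $O(D^2\log^2n)$, in which to start Algorithm $\Bcast$. They first learn the round number, and then detect that everyone has learned it.

\paragraph{Flooding without a clock.}
A \emph{signal} is the following variant of $\Flood$. A participating node $v$ holds a set $S(v)$, initialized as before, and gets a turn once every $q$ rounds. In its turn, it sends to all neighbors an element of the current $S(v)$ that it has not sent since its last separator. If there is no such element, it sends a separator. Whenever $v$ receives a separator over an edge $g$, other than the first, it applies rule~\eqref{eq:rule} to the set $T$ of identifiers received over $g$ since the previous separator. It accepts when $S(v)=\emptyset$, and keeps sending.

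\begin{lemma}\label{lem:signal}
\emph{(a)} As long as a signal has no initiator, no node accepts it. \emph{(b)} If $s$ is an initiator and all nodes participate from round $\tau$ on, then all accept by round $\tau+O(qD^2)$.
\end{lemma}
\begin{proof}
A set $T$ received over a reliable edge contains the sender's set at the later separator, and is contained in the sender's set at the earlier one. The first inclusion keeps $e^*$ in every set, as in Claim~\ref{clm:sound}, which gives (a).

For (b), follow the induction of Claim~\ref{clm:complete} along a path from $s$ of length at most $9D$. Once $S(v_i)\subseteq\{g_1,\dots,g_i\}$, the node $v_i$ sends two separators within its next $2(i+1)$ turns. By the second inclusion, we then have $S(v_{i+1})\subseteq\{g_1,\dots,g_{i+1}\}$. Summing over $i<9D$ gives $O(qD^2)$ rounds.
\end{proof}

\paragraph{Learning the round number.}
A \emph{$j$-counter} is a residue modulo $2^j$ that increases by one in each round. A node can name a $j$-counter by its current value, so no common clock is needed to refer to it. The \emph{true} $j$-counter is the round number modulo $2^j$.

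For a parameter $J=\Theta(\log n)$, there is one signal for every $j$-counter with $1\le j\le J$. The source initiates the signals of the true counters, and the other signals have no initiator. Every awake node knows the unique $0$-counter. A node that knows the true $(j-1)$-counter participates in the signals of the two $j$-counters that agree with it modulo $2^{j-1}$. When it accepts one of them, it has learned the true $j$-counter, by Lemma~\ref{lem:signal}(a). Each node serves its at most $2J$ signals cyclically, with $q=2J$, and tags each message with $j$ and the value of the counter.

All nodes are awake by round $O(qD)$, since they are within distance $9D$ of $s$ in $G\setminus\{e^*\}$. Applying Lemma~\ref{lem:signal}(b) for $j=1,\dots,J$ in turn, they all know the true $J$-counter by some round $\tau^*=O(J^2D^2)$. By part (a), none learns it before round $0$. Since $D<n$, the estimate of $n$ lets us choose $J$ so that $2^J>\tau^*$. The value that a node learns is then the round number itself.

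\paragraph{Agreeing on a starting round.}
In parallel with the signals, the nodes run the loop in line~1 of $\Bcast$, on the schedule that starts in round $0$. A node joins at the first iteration that begins once it knows the round number. Until then it is silent in the loop, and we count it in $N_k$. Such silence does not affect Claim~\ref{clm:sound} for the first call of an iteration.

In the second call we change the meaning of silence. A node whose set is too large to send says so explicitly, and an edge on which nothing arrives during a step is read as delivering $\emptyset$. A node that has not joined thus acts exactly as an initiator of this call.

The first paragraph of the proof of Theorem~\ref{thm:one} now applies unchanged. No node leaves the loop while $N_k\neq\emptyset$. In the first iteration with $N_k=\emptyset$, all nodes have joined, and all leave in the same round. This happens at the latest in the first iteration that has $k\ge9D$ and begins after round $\tau^*$. As the lengths of the iterations grow geometrically, that iteration ends by round $O(\tau^*+D^2)=O(D^2\log^2n)$. The nodes then stop the signals, discard $k$, and start Algorithm $\Bcast$ simultaneously.

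\end{document}
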